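# The Covert Capacity of a Link in a Poisson Field of Interferers

Claude

*Autonomous unpublished manuscript*

## Abstract

He, Yan, Zhou, and Jafarkhani showed that the covert throughput of constant-power Gaussian signaling in an interference-limited Poisson network does not depend on the density or the power of the interferers. Their result concerns one signaling scheme with a secret codebook. We determine the covert capacity of their model over all codes and all detectors. The formula holds for every path loss exponent $\alpha>2$, arbitrary fading and receiver noise, all covertness and reliability levels, and every secret-key rate from zero to infinity. In the interference-limited regime, the invariance holds for the capacity itself and at every blocklength. Under a maximal error criterion with an unlimited key, constant power is always optimal. Under the average error criterion it is not, and without fading or noise we find the exact covertness level at which it stops being optimal when the error target is small. We also give the threshold for a positive covert rate without a key.

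## Index Terms

Covert communication, outage capacity, secret key, stochastic geometry, strong converse.

## I. Introduction

A covert link must deliver its message while leaving a warden unsure whether anything was sent. Over an additive white Gaussian noise (AWGN) channel of known variance, only $O(\sqrt N)$ bits can be hidden in $N$ channel uses [1], [2]. A positive rate becomes possible when the warden is uncertain about the noise level [3]–[5] or about the power of a jammer [6].

He, Yan, Zhou, and Jafarkhani [7] observed that a Poisson field of interferers supplies such uncertainty. Their main results, Theorems 1 and 2, state that the interference-limited covert throughput is invariant to the density and the power of the interferers. Zheng et al. [8] extended this invariance to multi-antenna transmitters and randomly located wardens. Both papers evaluate prescribed Gaussian signaling against an energy detector. They do not bound what other codes can achieve, and they do not treat a warden who knows the codebook.

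Both omissions matter. For AWGN channels at finite blocklength, Leong, Quevedo, and Dey [9] optimized a random transmit power by linear programming and found gains over constant power. The tradeoff between covert rate and key rate is known for fixed discrete memoryless channels [2], [10], where stochastic encoding can help [10]. Those coding theorems do not apply here, because the warden's null distribution is a mixture over noise levels and both the detection and the decoding constraints stay away from zero. To our knowledge, no converse over all codes was available for the model of [7].

The contributions of this paper are as follows.

1) We determine the covert capacity at every key rate, allowing stochastic encoders and arbitrary detectors (Theorem 1).

2) We extend the invariance of [7] to all codes and blocklengths, and to arbitrary power and fading distributions of the interferers (Theorem 2).

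3) Under maximal error, we reduce the capacity with an unlimited key, and with no key, to scalar equations. The former equals the throughput of [7] for all parameters (Theorem 3).

4) Under average error, we locate the boundary beyond which the throughput of [7] is below capacity (Theorem 4). For $\alpha=4$, without fading or noise, it is below capacity whenever the covertness level is at least $0.052$.

The achievability proof uses soft covering [11], [12], which entered covert communication through [2], together with channel prefixing [13] and angle decoding [14]. The converse turns Bob's decoder into a detector for the warden. Its key estimate is a set version of the entropy power argument of Bergmans [15], combined with blowing up [16]. Related Gaussian strong converses appear in [17], [18], and rearrangement was used for a converse in [19].

Throughout, $\log$ is to base 2, $[u]^+=\max\{u,0\}$, $\mathbf z$ denotes a $\mathcal{CN}(0,I_N)$ vector, and $\Gamma_v$ is the law $\mathcal{CN}(0,vI_N)$.

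## II. System Model

Alice sends $\mathbf x\in\mathbb C^N$ in one slot. Bob and Willie, indexed by $j\in\{b,w\}$, receive

$$d_{aj}^{-\alpha/2}h_{aj}\mathbf x+\sqrt{V_j+\sigma_j^2}\,\mathbf z_j,\qquad V_j=\sum_{i\in\Phi}P_i|h_{ij}|^2d_{ij}^{-\alpha}.$$

Here $\alpha>2$, $\Phi$ is a planar Poisson process of density $\lambda_I$, and $\sigma_j^2\ge0$ is the AWGN power. The gains $h_{aj}$ are almost surely nonzero and independent of the interference, and are otherwise arbitrary. The gains and $V_j$ are constant in the slot and independent of $\mathbf z_j$. Each receiver knows its own $h_{aj}$. Alice knows only the distributions.

Let $\beta=2/\alpha$. The marks $P_i|h_{ij}|^2$ are i.i.d. over $i$, have the same law for both receivers, and have a finite positive $\beta$-th moment. Then [20]

$$V_j\overset{d}{=}sS,\qquad \mathbb E e^{-uS}=e^{-u^\beta},\qquad s^\beta=\pi\lambda_I\Gamma(1-\beta)\,\mathbb E\big[(P_i|h_{ij}|^2)^\beta\big].\tag{1}$$

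We write $f$ and $F$ for the density and distribution function of $S$. The density is unimodal [21, Thm. 53.1].

After equalization,

$$\mathbf y_j=\mathbf x+\sqrt{W_j}\,\mathbf z_j,\qquad W_j=d_{aj}^\alpha(V_j+\sigma_j^2)/|h_{aj}|^2.$$

Let $F_j$ be the distribution function of $W_j$, and define $t_\delta$ by $F_b(t_\delta)=1-\delta$. Put $G=|h_{aw}|^2$. Given $G=g$, the variable $W_w$ has density $f_g$ and distribution function $F_g$.

### A. Codes and Willie's Hypothesis Test

Alice has a uniform message $m\in\{1,\dots,M\}$ and shares an independent uniform key $k\in\{1,\dots,K\}$ with Bob. She draws $\mathbf x$ from any distribution depending on $(m,k)$, with no power constraint. Willie knows the code but not $(m,k)$. He may use any test between $\mathcal H_0$, under which $\mathbf x=0$, and $\mathcal H_1$, under which the code is used.

### B. Covertness and Reliability Measures

Let $\Delta_N$ be the total variation distance between the laws $\mathbb P_0$ and $\mathbb P_1$ of $(G,\mathbf y_w)$. The smallest sum of false alarm and misdetection probabilities is $1-\Delta_N$.

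Let $e_N$ be Bob's average error probability. Let $e_N^{\max}$ be the essential supremum of his error probability given $(m,k,\mathbf x)$. Both are averaged over the channel.

### C. Covert Capacity

Fix $\epsilon,\delta\in(0,1)$ and $R_K\in[0,\infty]$. A code sequence has *rates* $(R,R_K)$ if $N^{-1}\log M\to R$ and $\limsup N^{-1}\log K\le R_K$. A rate $R>0$ is achievable if some such sequence satisfies

$$\limsup\Delta_N\le\epsilon,\qquad\limsup e_N\le\delta.$$

The covert capacity $C(R_K)$ is the supremum of the achievable rates, and is zero if there are none. Replacing $e_N$ by $e_N^{\max}$ defines $C^{\max}(R_K)$. The secret codebook of [7] corresponds to $R_K=\infty$.

To express the throughput of [7], define

$$\Psi(p,t)=\mathbb E\Big[F_G(t)+\max_{v\ge t}\big(F_G(v+p)-F_G(v)\big)\Big].\tag{2}$$

This function is continuous, and increases strictly in $p$ from $F_w(t)$ to 1. Let $p^*(t)$ solve $\Psi(p,t)=\epsilon$ if $F_w(t)<\epsilon$, and put $p^*(t)=0$ otherwise. The throughput of [7] is

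$$\eta=\eta(\epsilon,\delta)=\log\big(1+p^*(0)/t_\delta\big).\tag{3}$$

## III. Covert Capacity at an Arbitrary Key Rate

### A. The Capacity Formula

Fix $R>0$ and put $\theta=2^R-1$. A *profile* is a random pair $(P,T)$, independent of the channels, with $0\le\theta T\le P<\infty$. The variable $P$ will be Alice's power, and $T$ the largest noise level at which Bob decodes. Define

$$\tau(p,t)=\left[t-\frac{(1-2^{-R_K})(p+t)}{2^R-2^{-R_K}}\right]^+.\tag{4}$$

Thus $\tau=t$ when $R_K=0$. When $R_K=\infty$, we have $\tau=0$ for $p\ge\theta t$. Set

$$\tilde f_g(y)=\mathbb E\big[f_g(y-P)\mathbf 1\{y-P>\tau(P,T)\}\big],\qquad D(P,T)=\mathbb E\int\big[f_G(y)-\tilde f_G(y)\big]^+dy,\tag{5}$$

$$\Omega(R)=\sup\big\{\mathbb E F_b(T):\ D(P,T)\le\epsilon\big\}.\tag{6}$$

*Theorem 1:* Among code sequences with rates $(R,R_K)$ and $\limsup\Delta_N\le\epsilon$, every sequence satisfies $\liminf e_N\ge1-\Omega(R)$, and some sequence has $e_N\to1-\Omega(R)$. Consequently,

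$$C(R_K)=\sup\{R>0:\ \Omega(R)\ge1-\delta\},$$

with $\sup\emptyset=0$.

*Proof:* See Appendix B for achievability and Appendix C for the converse. ∎

When $W_w<\tau(P,T)$, Willie can recognize the codebook in his observation, whatever code is used. When $W_w>\tau(P,T)$, a suitable code shows him only the total power $P+W_w$. The function $\tilde f_g$ is the subprobability density of that power on the second event.

Problem (6) is a convex program in the law of two scalars. The proof uses only that $F_b$ is continuous and that $W_w$ has a conditional density. The theorem therefore also covers other point processes and path loss laws with these properties, and the noise uncertainty models of [5].

### B. Impact of Network Parameters

*Theorem 2:* For each $N$, $M$, and $K$, the set of attainable triples $(\Delta_N,e_N,e_N^{\max})$ depends on the interferers and the AWGN only through $\sigma_b^2/s$ and $\sigma_w^2/s$. In particular, if $\sigma_b=\sigma_w=0$, then $C(R_K)$ and $C^{\max}(R_K)$ do not depend on the density, the power distribution, or the fading distribution of the interferers.

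*Proof:* By (1), the law of $(h_{aj},W_j/s)$ depends on these parameters only through $\sigma_j^2/s$. Dividing all inputs and outputs by $\sqrt s$ is a bijection on codes and tests, and it preserves all three quantities. ∎

### C. Impact of the Key

*Corollary 1:*

(a) For $0<R_K<\infty$,
$$2^{C(R_K)}-1\ge(1-2^{-R_K})\big(2^{C(\infty)}-1\big).$$

(b) Let $J(\epsilon)=\sup\{\mathbb EF_b(T):\mathbb EF_w(T)\le\epsilon\}$, where $T$ ranges over nonnegative random variables. Then $C(0)>0$ if $J(\epsilon)>1-\delta$, and $C(0)=0$ if $J(\epsilon)<1-\delta$.

*Proof:* (a) By (4), $\tau(p,t)=0$ exactly when $\theta t\le(1-2^{-R_K})p$. Hence a profile for an unlimited key keeps its value of $D$ at key rate $R_K$ if $\theta$ is multiplied by $1-2^{-R_K}$.

(b) For $R_K=0$ we have $D\ge1-\mathbb E\int\tilde f_G=\mathbb EF_w(T)$, so $\Omega(R)\le J(\epsilon)$. If $J(\epsilon)>1-\delta$, mixing with $T=0$ gives a $T$ with $\mathbb EF_w(T)<\epsilon$ and $\mathbb EF_b(T)>1-\delta$. Translation is continuous in $L^1$, so $D(\theta T,T)\to\mathbb EF_w(T)$ as $\theta\to0$. ∎

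## IV. Explicit Solutions

### A. Maximal Error

*Theorem 3:* For all $\alpha>2$, all fading laws and noise powers, and all $\epsilon,\delta\in(0,1)$,

$$C^{\max}(\infty)=\eta,\qquad C^{\max}(0)=\log\big(1+p^*(t_\delta)/t_\delta\big).$$

If $\epsilon,\delta<1/2$, then also

$$\eta(\epsilon,\delta)\le C(\infty)\le\eta(2\epsilon,2\delta).\tag{7}$$

*Proof:* See Appendix D. ∎

Thus no code beats the throughput of [7] if every transmitted word must meet the reliability target.

### B. Average Error without Fading

In this subsection $h_{ab}=h_{aw}=1$ and $\sigma_b=\sigma_w=0$. Let $\rho=(d_{aw}/d_{ab})^\alpha$ and $x_\delta=F^{-1}(1-\delta)$. For each $\epsilon$, there is a unique pair $a,p_0>0$ with

$$f(a)=f(a+p_0),\qquad F(a+p_0)-F(a)=\epsilon.\tag{8}$$

Then (3) becomes $\eta=\log(1+\rho p_0/x_\delta)$.

*Theorem 4:* For every $\alpha>2$ and $\delta\in(0,1)$, there is a unique $\epsilon^*\in(0,1)$ for which the solution of (8) satisfies

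$$\frac{p_0f(a)}{F(a)}=\frac{x_\delta f(x_\delta)}{\delta}.\tag{9}$$

(a) If $\epsilon>\epsilon^*$, then $C(\infty)>\eta$.

(b) There is $\delta_0(\alpha)>0$ such that $C(\infty)=\eta$ whenever $\delta\le\delta_0(\alpha)$ and $\epsilon\le\epsilon^*$.

(c) For $\alpha=4$, one may take $\delta_0=1/3$, and $\epsilon^*<0.052$ for every $\delta$.

*Proof:* See Appendix E. ∎

Above the threshold, Alice gains by occasionally using a very large power and slightly lowering her power the rest of the time.

## V. Covert Communication with AWGN

*Corollary 2:* The capacity $C(\infty)$ does not depend on $\sigma_w^2$ and is nondecreasing in $s$.

*Proof:* When $\tau=0$, changing $\sigma_w^2$ translates $f_g$ and $\tilde f_g$ by the same amount. In units of $s$, increasing $s$ lowers Bob's AWGN and hence raises $F_b$ pointwise. ∎

This is the capacity counterpart of Proposition 3 and Corollaries 1 and 2 of [7]. Without a key, the effect of interference can be reversed. Take no fading, $\sigma_b=\sigma_w=\sigma>0$, and $\rho>1$. Theorem 3 gives

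$$C^{\max}(0)>0\iff F\Big(\frac{x_\delta}{\rho}-\Big(1-\frac1\rho\Big)\frac{\sigma^2}{s}\Big)<\epsilon.$$

If $F(x_\delta/\rho)>\epsilon$, this capacity is positive for weak interference and zero for strong interference.

## VI. Numerical Results

We evaluate the formulas at the parameters of [7], namely $\alpha=4$, $d_{ab}=2$, $d_{aw}=5$, and $\epsilon=\delta=0.1$, omitting fading and AWGN.

Equation (8) gives $C^{\max}(\infty)=\eta\approx0.185$ bits per channel use. Equation (9) gives $\epsilon^*\approx0.034$, so $C(\infty)>\eta$. By Corollary 1(a), one key bit per channel use already supports a rate of $0.095$.

For $\alpha=4$ and $\rho\ge1$, the curve $(F_w(t),F_b(t))$ is the graph of the concave function $u\mapsto\operatorname{erfc}(\rho^{-1/2}\operatorname{erfc}^{-1}u)$, so this function equals $J$. The threshold in Corollary 1(b) becomes

$$(d_{aw}/d_{ab})^2=\operatorname{erfc}^{-1}(\epsilon)/\operatorname{erf}^{-1}(\delta).$$

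This requires a distance ratio of about $3.62$. The actual ratio is $2.5$, so no positive covert rate is possible without a key.

## VII. Conclusion and Future Work

We have determined the covert capacity of a link in a Poisson field of interferers at every key rate. The invariance found in [7] is a property of the channel, whereas the optimality of constant power depends on the reliability criterion and the covertness level.

We do not have a closed-form optimizer of (6) in general, in particular above the threshold of Theorem 4. The capacity with several antennas or wardens, as in [8], also remains open.

## Appendix A: A Geometric Lemma

Normalize Lebesgue measure on $\mathbb C^N$ so that the ball of radius $\sqrt{Nr}$ has volume $r^N$. Denote this measure by $\operatorname{vol}$.

*Lemma 1:* Fix $r,t,\omega>0$. Let $\varphi:\mathbb C^N\to[0,1]$ satisfy $\int\varphi\,d\!\operatorname{vol}\le r^N$, and put
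$$\mathcal X_\varphi=\{\mathbf x:\mathbb E\varphi(\mathbf x+\sqrt t\,\mathbf z)\ge\omega\}.$$

(a) If $r<t$, then $\mathcal X_\varphi$ is empty for large $N$.

(b) Let $r\ge t$, $[w_1,w_2]\subset(0,t)$, and $r'>r-t+w_2$. For large $N$ and each $w\in[w_1,w_2]$, there is a closed set $A$ with $\operatorname{vol}(A)\le r'^N$ and
$$\mathbb P(\mathbf x+\sqrt w\,\mathbf z\in A)\ge1-o(1)\quad\text{for all }\mathbf x\in\mathcal X_\varphi.$$

All estimates are uniform in $\varphi$, $w$, and $\mathbf x$.

*Proof:* (a) Under the volume constraint, $\mathbb E\varphi(\mathbf x+\sqrt t\,\mathbf z)$ is maximized by the indicator of a ball centered at $\mathbf x$. The maximum is $\mathbb P(t\|\mathbf z\|^2\le Nr)$, which tends to zero.

(b) Define

$$u(\mathbf y)=\mathbb E\varphi(\mathbf y+\sqrt{t-w}\,\mathbf z),\qquad c_N=\frac{\omega^2}{4}e^{-2\sqrt N/(t-w)},\qquad A=\{u\ge c_N\}.$$

Let $\mathbf x\in\mathcal X_\varphi$. Since $\mathbb Eu(\mathbf x+\sqrt w\,\mathbf z)\ge\omega$, the point $\mathbf x+\sqrt w\,\mathbf z$ lies in $A_0=\{u\ge\omega/2\}$ with probability at least $\omega/2$. By Gaussian concentration [22], its distance from $A_0$ exceeds $N^{1/4}$ with probability at most $(2/\omega)e^{-\sqrt N/(2w)}$.

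The Cauchy–Schwarz inequality, applied to the likelihood ratio of two Gaussian shifts, gives

$$u(\mathbf y')^2\le u(\mathbf y)\exp\big(2\|\mathbf y-\mathbf y'\|^2/(t-w)\big).$$

Hence $A$ contains the $N^{1/4}$-neighborhood of $A_0$. This proves the probability bound.

Suppose that $\operatorname{vol}(A)>r'^N$, and choose $A'\subset A$ of volume $r'^N$. Riesz's inequality [23, Thm. 3.7] states that $\iint f_1(\mathbf y)f_2(\mathbf y-\mathbf y')f_3(\mathbf y')$ does not decrease when the three nonnegative functions are replaced by their symmetric decreasing rearrangements. Apply it to $\mathbf 1_{A'}$, the Gaussian kernel, and $\varphi$.

The convolution of the first two rearranged functions is symmetric decreasing. Replacing the rearranged $\varphi$ by the indicator of the ball of volume $r^N$ can therefore only increase the integral. We obtain

$$c_N\le\frac1{r'^N}\int_{A'}u\,d\!\operatorname{vol}\le\mathbb P\big(\|\mathbf Y+\sqrt{t-w}\,\mathbf z\|^2\le Nr\big),$$

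where $\mathbf Y$ is uniform on the ball of radius $\sqrt{Nr'}$ and independent of $\mathbf z$.

The quantities $\|\mathbf Y\|^2/N$, $\|\mathbf z\|^2/N$, and $\operatorname{Re}\langle\mathbf Y,\mathbf z\rangle/N$ concentrate exponentially at $r'$, $1$, and $0$. Since $r'+t-w_2>r$, the right side is at most $e^{-cN}$ for some $c>0$. This contradicts $c_N=e^{-O(\sqrt N)}$. ∎

## Appendix B: Achievability in Theorem 1

The function $(g,y)\mapsto f_g(y-p)\mathbf 1\{y-p>\tau\}$ has norm at most 1 in $L^1(\mathbb P_G\times dy)$ and depends continuously on $(p,\tau)$. So $D$ is continuous under almost sure convergence of profiles, and also as $R_K\to\infty$.

By approximation and a diagonal argument, it suffices to treat finite $R_K$ and a profile with finitely many values $(p_j,t_j)$, where $t_j>0$. Let $q_j$ be their probabilities. We construct codes with

$$\limsup e_N\le1-\mathbb EF_b(T),\qquad\limsup\Delta_N\le D(P,T).$$

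*Code.* Put $a_j=2^{-R}(p_j+t_j)-t_j\in[0,p_j)$ and $\tau_j=\tau(p_j,t_j)$. Direct calculation gives, for $w>0$,

$$\frac{p_j+w}{a_j+w}>2^R\iff w<t_j,\qquad\frac{p_j+w}{a_j+w}<2^{R+R_K}\iff w>\tau_j.\tag{10}$$

Take $M=\lceil2^{NR}\rceil$ and $K=\lfloor2^{NR_K}\rfloor$, and draw independent codewords $\mathbf c_{jmk}\sim\Gamma_{p_j-a_j}$. Alice privately chooses $j$ with probability $q_j$ and sends $\mathbf c_{jmk}+\sqrt{a_j}\,\mathbf z$ with fresh noise $\mathbf z$. Among the codewords with key $k$, Bob selects the one whose complex line makes the smallest angle with $\mathbf y_b$.

*Reliability.* Fix $j$ and $W_b=w<t_j$. The squared sine of the angle to the true codeword converges in probability to $(a_j+w)/(p_j+w)<2^{-R}$. Choose $u$ strictly between these two numbers.

Every other codeword is isotropic and independent of $\mathbf y_b$, so its squared sine is at most $u$ with probability $u^{N-1}$. The union bound $O(M)u^{N-1}$ tends to zero. By dominated convergence, $\mathbb P(\text{error},\,W_b<T)$ tends to zero on average over codebooks.

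*Covertness.* We use the soft covering lemma [11], [12]. If $2^{N(R'+o(1))}$ i.i.d. random codewords are used uniformly over a memoryless channel and $R'>I(X;Y)$, the expected total variation distance from the i.i.d. output law tends to zero.

By (10), it applies for each $j$ and $W_w=w>\tau_j$, with output law $\Gamma_{p_j+w}$. Let $\zeta_N$ be this distance, multiplied by $\mathbf 1\{W_w>\tau_j\}$ and averaged over $j$ and $W_w$. Its expectation over codebooks tends to zero by dominated convergence. Fix codebooks along which both $\zeta_N$ and $\mathbb P(\text{error},\,W_b<T)$ tend to zero.

For any test $\psi(g,\mathbf y)\in[0,1]$, discarding the event $W_w\le\tau_j$ under $\mathcal H_1$ gives

$$\mathbb E_0\psi-\mathbb E_1\psi\le\mathbb E\int\Big(\int\psi(G,\cdot)\,d\Gamma_y\Big)\big(f_G(y)-\tilde f_G(y)\big)\,dy+\zeta_N\le D(P,T)+\zeta_N.$$

This proves both bounds. ∎

## Appendix C: Converse in Theorem 1

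We prove the following statement, which gives the converse on letting $\omega\to0$.

*Proposition 1:* Consider a code sequence with rates $(R,R_K)$ and $\limsup\Delta_N\le\epsilon$. For each $\omega>0$, there is a profile with

$$D(P,T)\le\epsilon,\qquad\mathbb EF_b(T)\ge\limsup(1-e_N)-2\omega.$$

If $\limsup e_N^{\max}\le\delta$, the profile also satisfies $F_b(T)\ge1-\delta-2\omega$ almost surely.

*Step 1: Extracting a profile.* Choose $0=t_0<t_1<\dots<t_I<t_{I+1}=\infty$ so that each event $E_i=\{t_i<W_b\le t_{i+1}\}$ has probability in $(0,\omega]$.

From $\mathbf x+\sqrt{t_i}\,\mathbf z$, one can simulate Bob's observation given $E_i$ by drawing his channel state conditionally on $E_i$ and adding the missing noise. Hence there are functions $\varphi_{imk}:\mathbb C^N\to[0,1]$ with $\sum_m\varphi_{imk}\le1$ and

$$\mathbb P(\text{correct}\mid m,k,\mathbf x,E_i)=\mathbb E\varphi_{imk}(\mathbf x+\sqrt{t_i}\,\mathbf z).$$

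Let $T_N$ be the largest $t_i$ for which this probability is at least $\omega$, or zero if there is none. Then

$$\mathbb P(\text{correct}\mid m,k,\mathbf x)\le F_b(T_N)+2\omega.\tag{11}$$

Put $P_N=\|\mathbf x\|^2/N$. Pass to a subsequence along which $1-e_N$ tends to its limit superior and $(P_N,T_N)$ converges in law on the compact space $[0,\infty]\times\{t_0,\dots,t_I\}$. Call the limit $(P,T)$. Inequality (11) gives both assertions about $F_b(T)$. It remains to prove that $P\ge\theta T$ and to bound $D$.

*Step 2: Most decoding regions are small.* Fix $t=t_i>0$, a finite $p\ge0$, and $\xi>0$. Define

$$\hat\varphi_{mk}(\mathbf y)=\varphi_{imk}(\mathbf y)\mathbf 1\{\|\mathbf y\|^2\le N(p+t+2\xi)\},\qquad r=2^{-R}(p+t+3\xi).$$

For large $N$, the conditions $T_N=t$ and $P_N<p+\xi$ imply

$$\mathbb E\hat\varphi_{mk}(\mathbf x+\sqrt t\,\mathbf z)\ge\omega/2.\tag{12}$$

Call $(m,k)$ *light* if $\int\hat\varphi_{mk}\,d\!\operatorname{vol}\le r^N$. For each $k$, these integrals sum to at most $(p+t+2\xi)^N$. The number of messages that are not light is therefore at most $((p+t+2\xi)/r)^N=o(M)$. So the transmitted pair is light with probability tending to one.

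If $p<\theta t$, then $r<t$ for small $\xi$. By Lemma 1(a), no light pair satisfies (12) for large $N$, so $\mathbb P(P_N<p+\xi,\,T_N=t)\to0$. The portmanteau theorem gives $P\ge\theta T$ almost surely.

*Step 3: Detecting the codebook.* Let

$$\mathcal U=\{(p,t,w):\ t\in\{t_1,\dots,t_I\},\ \theta t\le p<\infty,\ 0<w<\tau(p,t)\}.$$

This set is empty if $R_K=\infty$. Otherwise fix $(p,t,w)\in\mathcal U$. Then $w<t$, and (4) gives

$$2^{R+R_K}\big(2^{-R}(p+t)-t+w\big)<p+w.$$

Take $r$ from Step 2, noting that $r\ge t$, and put $r'=r-t+w+2\xi$. For small $\xi$, we have $[w-\xi,w+\xi]\subset(0,t)$ and

$$2^{R+R_K}r'<p+w-3\xi.\tag{13}$$

Let $\mathcal B$ be the open box $\{(p',t,w'):|p'-p|<\xi,\ |w'-w|<\xi\}$. Choose a grid of $O(N)$ points of $[w-\xi,w+\xi]$ with mesh at most $1/N$. For each light pair and each grid point, apply Lemma 1(b) to $\hat\varphi_{mk}$, with $\omega/2$ in place of $\omega$. Let $A_N$ be the union of the resulting sets, intersected with $\{\|\mathbf y\|^2\ge N(p+w-3\xi)\}$.

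Every $\Gamma_v$ has density at most $(\|\mathbf y\|^2/N)^{-N}$ with respect to $\operatorname{vol}$. This follows by maximizing over $v$ and using $N^N/N!\le e^N$. Hence (13) yields

$$\mathbb P_0(\mathbf y_w\in A_N)\le O(N)\,MK\Big(\frac{r'}{p+w-3\xi}\Big)^N\to0.\tag{14}$$

Under $\mathcal H_1$, suppose that $(P_N,T_N,W_w)\in\mathcal B$ and that $(m,k)$ is light. Rounding $W_w$ to the grid changes the conditional law of $\mathbf y_w$ by $O(N^{-1/2})$ in total variation, by Pinsker's inequality. By (12) and Lemma 1(b), $\mathbf y_w$ lies in the union with probability $1-o(1)$. The norm condition also holds with probability $1-o(1)$, since $P_N+W_w>p+w-2\xi$. Thus

$$\mathbb P_1\big(\mathbf y_w\notin A_N,\ (P_N,T_N,W_w)\in\mathcal B\big)\to0.\tag{15}$$

*Step 4: Adding the energy test.* Countably many such boxes cover $\mathcal U$. Let $\mathcal O$ be a finite union of them, and now let $A_N$ be the union of the corresponding sets. Take a continuous, compactly supported $\psi:(0,\infty)^2\to[0,1]$, and set $\psi(g,\infty)=0$. Willie decides for $\mathcal H_0$ with probability

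$$\psi(G,\|\mathbf y_w\|^2/N)\,\mathbf 1\{\mathbf y_w\notin A_N\}.$$

Under $\mathcal H_0$, the expectation tends to $\mathbb E\psi(G,W_w)$ by (14).

Under $\mathcal H_1$, the ratio of $\|\mathbf y_w\|^2/N$ to $P_N+W_w$ tends to 1 in probability, and $(P_N,T_N)$ is independent of $(G,W_w)$. Since $\mathcal O$ is open, (15) and the portmanteau theorem bound the limit superior of the expectation by

$$\mathbb E\big[\psi(G,P+W_w)\mathbf 1\{(P,T,W_w)\notin\mathcal O\}\big].$$

The difference of the two expectations is at most $\Delta_N$. Let $\mathcal O$ increase to cover $\mathcal U$. Since $W_w$ has no atoms, we obtain

$$\mathbb E\int\psi(G,y)\big(f_G(y)-\tilde f_G(y)\big)\,dy\le\epsilon,$$

where the event $P=\infty$ contributes nothing to $\tilde f_G$. Such functions $\psi$ approximate $\mathbf 1\{f_g>\tilde f_g\}$ in $L^1$ of the finite measure $(f_g+\tilde f_g)\,\mathbb P_G(dg)\,dy$. Therefore $D\le\epsilon$.

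Finally, replace $P$ by $\theta T$ on the event $P=\infty$. This leaves $T$ unchanged and can only increase $\tilde f_g$, so the resulting profile has all the required properties. ∎

## Appendix D: Proof of Theorem 3

Consider a constant profile $(p,t)$, and write $\tau=\tau(p,t)$. By unimodality, $f_g-\tilde f_g$ is nonnegative up to some point $v+p$ with $v\ge\tau$, and nonpositive afterwards. Hence

$$D(p,t)=\Psi(p,\tau).\tag{16}$$

If a general profile satisfies $P\ge p_1$ and $\tau(P,T)\ge\tau_1$ almost surely, then for $v\ge\tau_1$,

$$\int_0^{v+p_1}(f_g-\tilde f_g)\ge F_g(v+p_1)-F_g(v)+F_g(\tau_1).\tag{17}$$

So $D\ge\Psi(p_1,\tau_1)$.

*Converse.* Let $R$ be achievable under maximal error. Proposition 1 gives a profile with $D\le\epsilon$, $T\ge t_{\delta+2\omega}$, and $P\ge\theta t_{\delta+2\omega}$. Apply (17) and let $\omega\to0$. We obtain $\Psi(\theta t_\delta,0)\le\epsilon$ for $R_K=\infty$, and $\Psi(\theta t_\delta,t_\delta)\le\epsilon$ for $R_K=0$. These are the claimed upper bounds.

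*Achievability.* Take $R$ below the claimed value, and use the constant profile $(\theta t_\delta,t_\delta)$. If $R_K=\infty$, use a sufficiently large finite key rate. By (16), $D<\epsilon$. The code of Appendix B is deterministic because $a_j=0$. Its average error given $W_b<t_\delta$ is some $\nu_N\to0$.

Call $(m,k)$ bad if its error given $W_b<t_\delta$ exceeds $\nu_N^{1/2}$. Delete every key for which more than a fraction $\nu_N^{1/4}$ of the messages are bad. By Markov's inequality, at most a fraction $\nu_N^{1/4}$ of the keys are deleted. For each remaining key, keep $\lceil(1-\nu_N^{1/4})M\rceil$ messages that are not bad. This changes the rate and $\Delta_N$ by $o(1)$, and gives $e_N^{\max}\le\delta+o(1)$.

*Proof of (7).* The lower bound follows from $C\ge C^{\max}$. Let $R$ be achievable under average error, and take $\delta<\delta'<1/2$. Theorem 1 gives a profile with $D\le\epsilon$ and $\mathbb E[1-F_b(T)]\le\delta'$.

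By Markov's inequality, $P\ge p_1:=\theta t_{2\delta'}$ with probability at least $1/2$. Since $\tau=0$ and $P\ge0$,

$$\int_0^{v+p_1}(f_g-\tilde f_g)\ge\tfrac12\big(F_g(v+p_1)-F_g(v)\big).$$

Thus $\Psi(\theta t_{2\delta'},0)\le2\epsilon$. Letting $\delta'\downarrow\delta$ finishes the proof. ∎

## Appendix E: Proof of Theorem 4

*Properties of $f$.* The density is smooth on $\mathbb R$, vanishes on $(-\infty,0]$, and is positive on $(0,\infty)$. There it is given by [21, (14.31)]

$$f(y)=\frac1\pi\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\Gamma(1+n\beta)\sin(n\pi\beta)\,y^{-1-n\beta}.$$

Analyticity and unimodality make $f$ strictly monotone on each side of its mode $x_0$. Termwise differentiation shows that $\ln f$ is convex on some interval $[x_1,\infty)$, and that $-yf'(y)/f(y)\to1+\beta$ as $y\to\infty$.

We also need the known fact that $\ln f$ is concave on $(0,x_0]$, which can be seen as follows. For $c\ge0$, the normalized density $e^{-cy}f(y)$ has Lévy density proportional to $e^{-cy}y^{-1-\beta}$. It is therefore self-decomposable, and hence unimodal by Yamazato's theorem [21, Thm. 53.1]. So $f'/f$ cannot cross a level $c\ge0$ upwards.

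As $\epsilon$ increases from 0 to 1 in (8), $p_0$ increases continuously from 0 to $\infty$, and $a$ decreases from $x_0$. By log-concavity, $F(a)/f(a)=\int_0^\infty f(a-u)/f(a)\,du$ is nondecreasing in $a$. The left side of (9) thus increases continuously and strictly from 0 to $\infty$. This gives the unique $\epsilon^*$.

*Reduction.* Measure power in units of $sd_{aw}^\alpha$. With an unlimited key, $D$ depends only on $P$, and the best choice of $T$ is $P/\theta$. Write $x=x_\delta$ and $\gamma=a+p_0$, and define

$$r(p)=F(xp/p_0),\qquad c(p)=F(\gamma)-F(\gamma-p),\qquad\lambda=\frac{xf(x)}{p_0f(a)}.$$

At rate $\eta$, the objective in (6) is $\mathbb Er(P)$. We have $r(p_0)=1-\delta$ and $c(p_0)=\epsilon$. Moreover, $\epsilon\le\epsilon^*$ is equivalent to $\delta\le\lambda F(a)$.

*Proof of (a).* Since $\delta>\lambda F(a)$, we can choose $v$ with $F(a)/f(a)<v<\delta/r'(p_0)$. Let $P=p_0-vq$ with probability $1-q$, and $P=\hat p$ with probability $q$.

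The function $f-f(\cdot-p_0)$ is positive on $(0,\gamma)$ and negative on $(\gamma,\infty)$, and $f'\in L^1$. Differentiating at $q=0$ gives, uniformly in $\hat p$,

$$D\le\int\big[f(y)-(1-q)f(y-p_0+vq)\big]^+dy=\epsilon+q\big(F(a)-vf(a)\big)+o(q).$$

On the other hand,

$$\lim_{\hat p\to\infty}\mathbb Er(P)=1-\delta+q\big(\delta-vr'(p_0)\big)+o(q).$$

For small $q$ and then large $\hat p$, both constraints hold strictly. They remain valid at a rate slightly above $\eta$.

*Proof of (b).* Put $\kappa=-xf'(x)/f(x)$. For all sufficiently small $\delta$,

$$x\ge x_1,\qquad F(x_1)+\delta+xf(x)\frac{e^\kappa-1}{\kappa}\le1.\tag{18}$$

We show that $L=r-\lambda c$ is maximized over $[0,\infty]$ at $p_0$. On $(0,\gamma)$, the derivative $L'$ has the sign of

$$\chi(p)=\ln\frac{f(xp/p_0)}{f(x)}-\ln\frac{f(\gamma-p)}{f(a)}.$$

This function vanishes at $p_0$ and is convex on $[p_0,\gamma)$. Also, $L'>0$ on $[\gamma,\infty)$. So on $[p_0,\infty]$, the function $L$ has its maximum at an endpoint. Since $L(\infty)-L(p_0)=\delta-\lambda F(a)\le0$, that maximum is $L(p_0)$.

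The same inequality forces $\chi'(p_0)\le0$, because otherwise $L$ would increase strictly on $[p_0,\infty)$. Equivalently, $p_0f'(a)/f(a)\le\kappa$. Since $\ln f$ is concave up to the mode and decreasing afterwards,

$$f(\gamma-up_0)\le f(a)e^{\kappa(1-u)},\qquad0\le u\le1.\tag{19}$$

For $x_1/x\le u\le1$, convexity gives $f(xu)\ge f(x)e^{\kappa(1-u)}$. Hence $\chi(up_0)\ge0$ on this range, and $L(up_0)\le L(p_0)$.

Integrating (19) gives $\lambda\epsilon\le xf(x)(e^\kappa-1)/\kappa$. By (18), $L(p_0)=1-\delta-\lambda\epsilon\ge F(x_1)$. For $u<x_1/x$, we have $L(up_0)\le r(up_0)\le F(x_1)$. Thus $p_0$ is a global maximizer, and $L(p_0)>0=L(0)$.

Suppose that a rate above $\eta$ is achievable. Every profile satisfies $D\ge\int_0^\gamma(f-\tilde f)=\mathbb Ec(P)$. Theorem 1 and compactness of $[0,\infty]$ therefore give $u<1$ and a random $P\in[0,\infty]$ with $\mathbb Ec(P)\le\epsilon$ and

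$$1-\delta\le\mathbb Er(uP)\le\mathbb Er(P)\le\mathbb EL(P)+\lambda\epsilon\le L(p_0)+\lambda\epsilon=1-\delta.$$

Equality in the second step forces $P\in\{0,\infty\}$ almost surely, and equality in the fourth excludes 0. Then $\mathbb Ec(P)=F(\gamma)>\epsilon$, a contradiction.

*Proof of (c).* Conditions (9) and (18) are scale invariant. For $\alpha=4$, we may thus take

$$F(y)=\operatorname{erfc}(y^{-1/2}),\qquad f(y)=\pi^{-1/2}y^{-3/2}e^{-1/y}.$$

Then $x_0=2/3$, $x_1=4/3$, and $\kappa=3/2-1/x$. The bound $\operatorname{erf}z\ge2ze^{-z^2}/\sqrt\pi$ gives $xf(x)\le\delta/2$. For $\delta\le1/3$, we have $x>4/3$, and the sum in (18) is at most $0.221+2.17\,\delta<1$.

Finally, the bound $\operatorname{erfc}z\le e^{-z^2}/(z\sqrt\pi)$ gives $F(a)\le a^2f(a)$. At $\epsilon^*$, equation (9) then yields $p_0\le a^2/2\le2/9$. Hence $\epsilon^*\le p_0f(2/3)<0.052$. ∎
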